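\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\Om{\overline\Omega}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[An SIS model with unequal diffusion rates]{Long-time dynamics of an SIS epidemic model with unequal diffusion rates: global stability of the endemic equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen, Bolker, Lou and Nevai conjectured that the endemic equilibrium of their SIS reaction-diffusion model is globally asymptotically stable. For arbitrary transmission and recovery rates this has been known only when the diffusion rates $d_S$ and $d_I$ are equal, and it was recently shown to fail in general. We prove the conjecture whenever $d_S/d_I$ lies in a fixed neighbourhood of $1$. The neighbourhood is independent of the transmission and recovery rates and of the size of the diffusion rates. It depends only on the domain, and only on the dimension if the domain is convex. We also show that on every domain the equilibrium is locally exponentially stable for $1/2\le d_S/d_I\le5$, and we extend the global result to nonlocal dispersal and to patches.
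\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the stability of the endemic state in a spatial version of the SIS model
\begin{equation}\label{ODE}
S'=-\frac{\beta SI}{S+I}+\gamma I,\qquad I'=\frac{\beta SI}{S+I}-\gamma I,\qquad t>0,
\end{equation}
which describes a disease that gives no immunity. Here $S$ and $I$ are the densities of the susceptible and the infected individuals, $\beta>0$ is the transmission rate and $\gamma>0$ is the recovery rate. Since $S+I$ is constant, \eqref{ODE} reduces to a logistic equation. The disease dies out if $\beta\le\gamma$, and otherwise it settles at a positive level determined by the total population.

To account for movement in a heterogeneous habitat, Allen, Bolker, Lou and Nevai \cite{ABLN} replaced \eqref{ODE} by
\begin{equation}\label{SIS}
\begin{cases}
\displaystyle S_t=d_S\Delta S-\frac{\beta(x)SI}{S+I}+\gamma(x)I,& x\in\Omega,\ t>0,\\[2mm]
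\displaystyle I_t=d_I\Delta I+\frac{\beta(x)SI}{S+I}-\gamma(x)I,& x\in\Omega,\ t>0,\\[1mm]
\partial_\nu S=\partial_\nu I=0,& x\in\partial\Omega,\ t>0,\\
S(x,0)=S_0(x),\ I(x,0)=I_0(x),& x\in\Omega.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^n$ is a bounded connected open set with smooth boundary, $d_S$ and $d_I$ are positive constants, and
\begin{itemize}
\item[{\bf(A)}] $\beta,\gamma\in C^\alpha(\Om)$ are positive, for some $\alpha\in(0,1)$; \ $S_0,I_0\in C(\Om)$ are nonnegative, and $I_0\not\equiv0$.
\end{itemize}
The total population $M:=\int_\Omega(S+I)\,dx$ is conserved, and the basic reproduction number is
\begin{equation}\label{R0}
R_0:=\sup_{\psi\in H^1(\Omega)\setminus\{0\}}\frac{\int_\Omega\beta\psi^2dx}{\int_\Omega(d_I|\nabla\psi|^2+\gamma\psi^2)\,dx}.
\end{equation}
It was shown in \cite{ABLN} that the disease dies out if $R_0<1$. If $R_0>1$, then there is a unique positive steady state $(S^*,I^*)$ with total population $M$, called the endemic equilibrium. Its stability was left open there, and the conjecture of \cite{ABLN} is that it is globally asymptotically stable whenever it exists.

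Peng and Liu \cite{PL} confirmed the conjecture in two cases. If $d_S=d_I$, then $S+I$ solves the heat equation and \eqref{SIS} decouples. If $\beta/\gamma$ is constant, then the equilibrium is constant and a Lyapunov function is available. Results of the same two types have been proved for time-periodic coefficients \cite{PZ} and for models with cross-diffusion \cite{LPX}.

Very recently, Li, Song, Zhang and Zhou \cite{LSZZ} showed that the conjecture is false in general. Using a Hopf bifurcation argument on an interval, they found diffusion rates and smooth positive $\beta,\gamma$ for which \eqref{SIS} has a positive time-periodic solution that is not stationary. The problem that remains is to decide for which diffusion rates the conjecture is true, that is, true for all $\beta$ and $\gamma$. To our knowledge, no pair with $d_S\ne d_I$ was known to have this property, even for local stability. A routine perturbation of the case $d_S=d_I$ does not provide one, because the size of the perturbation it allows depends on $\beta/d_I$ and $\gamma/d_I$, which may be arbitrarily large and rapidly varying.

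The same question arises when $\Delta$ in \eqref{SIS} is replaced by one of the operators
\begin{equation}\label{L}
(\mathcal L\psi)(x)=\int_\Omega J(x-y)[\psi(y)-\psi(x)]\,dy\qquad\mbox{or}\qquad
(\mathcal L\psi)_i=\sum_{j}L_{ij}(\psi_j-\psi_i),
\end{equation}
and the boundary condition is dropped. In the first, $J$ is continuous, even and nonnegative with $J(0)>0$; this is the nonlocal dispersal model of Yang, Li and Ruan \cite{YLR}. In the second, $\Omega$ is a finite set and $(L_{ij})$ is symmetric, nonnegative and irreducible; this is the patch model of \cite{ABLNpatch}. For these models too, global stability is known when $d_S=d_I$ or when $\beta/\gamma$ is constant \cite{LP,YLR}.

\medskip

Our main results are as follows. In the first three we assume {\bf(A)} and $R_0>1$, and $(S^*,I^*)$ is the endemic equilibrium with the same total population as the solution $(S,I)$.

\begin{theorem}[Global stability]\label{global}
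There exists $\delta\in(0,1/2)$, depending only on $\Omega$, and only on $n$ if $\Omega$ is convex, with the following property. If
\[
|d_S/d_I-1|\le\delta,
\]
then $(S^*,I^*)$ is globally asymptotically stable. More precisely, it is stable, and every solution of \eqref{SIS} converges to it exponentially fast in $C(\Om)^2$ as $t\to\infty$.
\end{theorem}

\begin{theorem}[Local stability]\label{local}
For every $\Omega$ and every $n$, if
\[
1/2\le d_S/d_I\le5,
\]
then the linearisation of \eqref{SIS} at $(S^*,I^*)$, restricted to perturbations with zero total population, has all its spectrum in $\{{\rm Re}\,\lambda<0\}$. Consequently $(S^*,I^*)$ is locally exponentially stable in $C(\Om)^2$ among solutions with total population $M$.
\end{theorem}

\begin{theorem}[Convergence criterion for arbitrary diffusion rates]\label{criterion}
Let $\delta$ be as in Theorem \ref{global}, and let $d_S,d_I>0$ be arbitrary. If a solution of \eqref{SIS} satisfies
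\begin{equation}\label{crit}
\limsup_{t\to\infty}\ \max_{x\in\Om}\ \frac{|d_S-d_I|\,I(x,t)}{d_SS(x,t)+d_II(x,t)}\le\delta,
\end{equation}
then it converges to $(S^*,I^*)$ in $C(\Om)^2$ as $t\to\infty$.
\end{theorem}

\begin{theorem}[Nonlocal dispersal and patches]\label{nonlocal}
For each operator $\mathcal L$ in \eqref{L} there exists $\delta_{\mathcal L}>0$ with the following property. Suppose that $|d_S/d_I-1|\le\delta_{\mathcal L}$, that $\beta,\gamma$ are positive and continuous, and that \eqref{SIS} with $\Delta$ replaced by $\mathcal L$ has a positive continuous steady state. Then every solution with the same total population, whose initial data are continuous and nonnegative with $I_0\not\equiv0$, converges uniformly to this steady state.
\end{theorem}

By \cite{LSZZ}, the restriction on the diffusion rates in Theorem \ref{global} cannot be removed, and Theorem \ref{local} shows that no Hopf bifurcation from the equilibrium can occur when $1/2\le d_S/d_I\le5$. We do not determine the optimal range in either theorem. Our value of $\delta$, given in \eqref{delta}, is small, and we do not know whether global stability holds in the whole range of Theorem \ref{local}.

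The strategy has a linear analogue in the work of Wang and Du \cite[Section 3]{WD} on a nonlocal epidemic model. They split a linearised system into two parts, invert one part by a positivity argument, and reduce stability to the question whether the spectral radius of the resulting composition is less than $1$. We split the nonlinear system \eqref{SIS}, with $z=d_SS+d_II$ as the second unknown. For given $z$, the equation for $I$ defines a map $z\mapsto I$ which is order preserving and homogeneous of degree one. It is therefore nonexpansive in Thompson's metric \cite{Th}, whatever $\beta$ and $\gamma$ are. For given $I$, the equation for $z$ is linear, does not contain $\beta$ or $\gamma$, and carries the factor $1-d_S/d_I$.

The difficulty is that the second map is a singular integral, which is neither positive nor bounded in the supremum norm. We avoid this by comparing a solution with its own time translates, instead of with the equilibrium. The first map then preserves the H\"older seminorm in time of the logarithm, and we show that the second map contracts it. The latter estimate is a multiplicative form of maximal H\"older regularity (see \cite[Chapter 4]{Lu} for the classical form). It rests on a doubling property of $z$, akin to that of adjoint solutions of nondivergence equations \cite{Es}. Closeness of the diffusion rates has been used earlier, to obtain $L^p$ bounds for reaction-diffusion systems \cite{CDF}. The complex multiplier in the proof of Theorem \ref{local} is a spectral version of Kaplan's Hilbert transform argument \cite{Ka}.

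The paper is arranged as follows. Section 2 contains the change of unknowns, a comparison lemma and a heat kernel estimate. Section 3 treats two linear problems: the eigenvalue problem at the equilibrium, which gives Theorem \ref{local}, and the equation for $z$. Theorems \ref{global} and \ref{criterion} are proved in Section 4, and Theorem \ref{nonlocal} in Section 5. The routine a priori bounds stated in Section 2 are proved in Section 6.

\section{Some basic results}

In Sections 2--4 and 6 we assume {\bf(A)} and $R_0>1$. By \eqref{R0}, the latter means that there are $\sigma>0$ and a positive function $\varphi$ with
\begin{equation}\label{phi}
d_I\Delta\varphi+(\beta-\gamma)\varphi=\sigma\varphi\ \mbox{ in }\Omega,\qquad\partial_\nu\varphi=0\ \mbox{ on }\partial\Omega,\qquad\max\varphi=1.
\end{equation}

\begin{lemma}\label{bounds}
Problem \eqref{SIS} has a unique nonnegative solution, defined for all $t>0$. There is $C>0$, depending on the solution, such that for all $T\ge2$,
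\[
I\ge1/C\ \mbox{ on }\Om\times[T,T+1],\qquad\|(S,I)\|_{C^{2+\alpha,1+\alpha/2}(\Om\times[T,T+1])}\le C.
\]
\end{lemma}

The proof is given in Section 6. We now set
\[
d:=d_S/d_I,\qquad\eps:=1-d,
\]
\[
u(x,t):=d_II(x,t/d_S),\qquad z(x,t):=d_SS(x,t/d_S)+d_II(x,t/d_S).
\]
Then $0<u\le z$ for $t>0$, and $z-\eps u=d_S(S+I)$. Hence \eqref{SIS} becomes
\begin{equation}\label{uz}
\begin{cases}
d\,u_t=\Delta u+uf(x,u/z),&x\in\Omega,\\
(z-\eps u)_t=\Delta z,&x\in\Omega,\\
\partial_\nu u=\partial_\nu z=0,&x\in\partial\Omega,
\end{cases}
\end{equation}
where
\[
f(x,\xi):=\frac1{d_I}\Big[\beta(x)-\gamma(x)-\beta(x)\frac{d\,\xi}{1-\eps\xi}\Big],\qquad x\in\Om,\ \xi\in[0,1].
\]
Since $\eps<1$, we have $1-\eps\xi>0$, and
\begin{equation}\label{f}
f_\xi(x,\xi)=-\frac{d\,\beta(x)}{d_I(1-\eps\xi)^2}<0,\qquad f(x,1)=-\frac{\gamma(x)}{d_I}<0.
\end{equation}

The next lemma describes the map $z\mapsto u$.

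\begin{lemma}\label{comparison}
For $i=1,2$, let $u_i\in C^{2,1}(\Om\times\R)$ and $z_i\in C(\Om\times\R)$ be bounded, with $u_i\le z_i$ and $\inf u_i>0$. Suppose that
\[
d\,\partial_tu_i=\Delta u_i+u_if(x,u_i/z_i)\ \mbox{ in }\Omega\times\R,\qquad\partial_\nu u_i=0\ \mbox{ on }\partial\Omega\times\R.
\]
If $z_1\le Lz_2$ on $\Om\times\R$ for a constant $L>0$, then $u_1\le Lu_2$ on $\Om\times\R$.
\end{lemma}

\begin{proof}
Let $v:=\ln(u_1/(Lu_2))$ and $\xi_i:=u_i/z_i$. The functions $\xi_i$ take values in a compact subset of $(0,1]$. By \eqref{f} and the mean value theorem,
\[
f(x,\xi_1)-f(x,\xi_2)=-c(x,t)\ln(\xi_1/\xi_2),
\]
where $c$ is bounded and $c\ge c_0$ for some constant $c_0>0$. Since $z_1\le Lz_2$, we have $\ln(\xi_1/\xi_2)\ge v$. Therefore
\[
d\,v_t-\Delta v-\nabla\ln(u_1u_2)\cdot\nabla v+cv\le0,\qquad\partial_\nu v=0.
\]
The maximum principle on $\Om\times[t-T,t]$ gives $v(\cdot,t)\le e^{-c_0T/d}\sup|v|$. As $v$ is bounded, letting $T\to\infty$ yields $v\le0$.
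\end{proof}

We recall the description of the endemic equilibrium from \cite{ABLN}, with its short proof.

\begin{lemma}\label{EE}
The problem
\begin{equation}\label{rho}
\Delta\rho+\rho f(x,\rho)=0\ \mbox{ in }\Omega,\qquad\partial_\nu\rho=0\ \mbox{ on }\partial\Omega
\end{equation}
has a unique solution with $0<\rho\le1$, and $\rho<1$ on $\Om$. The only steady state of \eqref{uz} with $0<u\le z$ and $\int_\Omega(z-\eps u)\,dx=d_SM$ is
\[
(u,z)=\kappa(\rho,1),\qquad\kappa:=\frac{d_SM}{\int_\Omega(1-\eps\rho)\,dx}.
\]
\end{lemma}

\begin{proof}
By \eqref{phi}, a small positive multiple of $\varphi$ is a lower solution of \eqref{rho}. By \eqref{f}, the constant $1$ is a strict upper solution. This gives existence, and the strong maximum principle gives $\rho<1$. Uniqueness follows from Lemma \ref{comparison} with $z_1=z_2=L=1$. At a steady state of \eqref{uz}, $z$ is harmonic with $\partial_\nu z=0$, hence constant, and $u/z$ solves \eqref{rho}.
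\end{proof}

Let $P_r=e^{r\Delta}$ be the Neumann heat semigroup on $C(\Om)$, and let $H_r(x,y)>0$ be its kernel. We will use the following consequence of the gradient estimates of Li and Yau \cite{LY} and J. Wang \cite{Wa}. Every positive solution $\psi$ of the Neumann heat equation on $\Om\times(0,\infty)$ satisfies
\begin{equation}\label{LY}
\frac{\psi_t}{\psi}\ge-\frac n{2t}\ \mbox{ if $\Omega$ is convex},\qquad\frac{\psi_t}{\psi}\ge-C_\Omega\Big(1+\frac1t\Big)\ \mbox{ in general},
\end{equation}
where $C_\Omega$ depends only on $\Omega$. We also recall that $\partial_rH_r$ decays exponentially as $r\to\infty$, uniformly on $\Om\times\Om$, because $\Omega$ is bounded and connected.

\begin{lemma}\label{kernel}
There is $\Lambda\ge1$, depending only on $\Omega$, and only on $n$ if $\Omega$ is convex, such that for all $r>0$ and $\psi\in C(\Om)$,
\begin{equation}\label{K}
|\Delta P_r\psi|\le\frac\Lambda r\,P_{2r}|\psi|,\qquad|\Delta^2P_r\psi|\le\frac{4\Lambda^2}{r^2}\,P_{2r}|\psi|\qquad\mbox{on }\Om.
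\end{equation}
\end{lemma}

\begin{proof}
We first note that there is $m>0$ with
\begin{equation}\label{m}
\partial_rH_r\ge-\frac mrH_r\qquad\mbox{for all }r>0.
\end{equation}
If $\Omega$ is convex, \eqref{LY} gives this with $m=n/2$. In general it follows from \eqref{LY} for $r\le1$. For $r\ge1$ it holds because $H_r\ge\min H_1>0$ and $\partial_rH_r$ decays exponentially.

By \eqref{m}, $H_s\le(s'/s)^mH_{s'}$ for $s\le s'$, and $|\partial_sH_s|\le\partial_sH_s+2mH_s/s$. Hence
\[
\int_{r/4}^{r/2}|\partial_sH_s|\,ds\le H_{r/2}+2mH_{r/2}\int_{r/4}^{r/2}\Big(\frac r{2s}\Big)^m\frac{ds}s\le2^{m+1}H_{r/2}.
\]
For $s\in[r/4,r/2]$ we have $\Delta P_r=(\Delta P_s)P_{r-s}$ and $H_{r-s}\le3^mH_{3r/2}$. Integrating over these $s$, we obtain
\[
\frac r4|\partial_rH_r(x,y)|\le3^m\int_\Omega\int_{r/4}^{r/2}|\partial_sH_s(x,y')|\,ds\ H_{3r/2}(y',y)\,dy'\le2\cdot6^mH_{2r}(x,y).
\]
This proves the first inequality in \eqref{K} with $\Lambda=8\cdot6^m$. The second follows from $\Delta^2P_r=(\Delta P_{r/2})^2$.
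\end{proof}

From now on we fix
\begin{equation}\label{delta}
\delta:=10^{-3}\Lambda^{-2}.
\end{equation}

\section{The corresponding linear problems}

\subsection{The associated eigenvalue problem}

We linearise \eqref{uz} at $\kappa(\rho,1)$ by writing
\[
u=\kappa\rho\big(1+p(x)e^{\lambda t/d}\big),\qquad z=\kappa\big(1+q(x)e^{\lambda t/d}\big).
\]
In view of \eqref{rho}, this leads to
\begin{equation}\label{eigen}
\begin{cases}
\lambda\rho^2p-\nabla\cdot(\rho^2\nabla p)=c(x)(q-p),&x\in\Omega,\\
\lambda q-d\Delta q=\eps\lambda\rho p,&x\in\Omega,\\
\partial_\nu p=\partial_\nu q=0,&x\in\partial\Omega,\\
\int_\Omega(q-\eps\rho p)\,dx=0,
\end{cases}
\end{equation}
where $c(x):=-\rho^3f_\xi(x,\rho)>0$. The last condition says that the perturbation has zero total population. In the original time scale the eigenvalue is $d_I\lambda$.

\begin{lemma}\label{spectrum}
If $1/2\le d\le5$ and ${\rm Re}\,\lambda\ge0$, then \eqref{eigen} has only the trivial solution.
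\end{lemma}

\begin{proof}
If $\lambda=0$, then $q$ is constant. Multiplying the first equation by $\bar p-\bar q$ and integrating, we get $p=q$. The last condition and $1-\eps\rho>0$ then give $p=q=0$.

Now let $\lambda\neq0$, and suppose that $(p,q)$ is a nontrivial solution. After complex conjugation we may assume $\lambda=|\lambda|e^{i\phi}$ with $0\le\phi\le\pi/2$. If $p\equiv0$, the first equation gives $q\equiv0$. So we can normalise $\|\rho p\|_2=1$, where $\|\cdot\|_2$ is the norm of $L^2(\Omega)$. Denote
\[
a:=\|q\|_2,\quad b:=|\lambda|^{-1/2}\|\nabla q\|_2,\quad y:=|\lambda|^{-1/2}\|\rho\nabla p\|_2,\quad Q:=\int_\Omega\rho p\bar q\,dx,
\]
so that $|Q|\le a$. Multiplying the second equation by $\bar q/|\lambda|$ and integrating, we obtain
\begin{equation}\label{E1}
e^{i\phi}a^2+d\,b^2=\eps e^{i\phi}Q.
\end{equation}
Multiplying the first by $(\bar p-\bar q)/|\lambda|$ and integrating, we obtain
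\begin{equation}\label{E2}
e^{i\phi}+y^2+\frac1{|\lambda|}\int_\Omega c|p-q|^2dx=e^{i\phi}\Big(\frac Q2+E_1\Big)+E_2,
\end{equation}
where
\[
E_1:=\int_\Omega\Big(\rho-\frac12\Big)\rho p\bar q\,dx,\qquad E_2:=\frac1{|\lambda|}\int_\Omega\rho^2\nabla p\cdot\nabla\bar q\,dx.
\]
Since $0<\rho<1$ on $\Om$, we have $\theta:=\max|2\rho-1|<1$, and
\[
|E_1|\le\theta a/2,\qquad|E_2|\le yb.
\]

If $\eps=0$, then \eqref{E1} gives $q\equiv0$. The right side of \eqref{E2} then vanishes, while the left side does not. So $\eps\ne0$. We eliminate $Q$ from \eqref{E2} by \eqref{E1}, multiply by $1-i$, and take real parts. With $k:=\cos\phi+\sin\phi\ge1$, this gives
\[
k+y^2\le\frac{ka^2+d\,b^2}{2\eps}+\frac{\theta a}{\sqrt2}+\sqrt2\,yb.
\]
Since $\sqrt2\,yb\le y^2+b^2/2$ and $d+\eps=1$, it follows that
\begin{equation}\label{E3}
k\le\frac{ka^2+b^2}{2\eps}+\frac{\theta a}{\sqrt2}.
\end{equation}

\textbf{Case 1:} $1<d\le5$.

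Here $-4\le\eps<0$, and \eqref{E3} yields the contradiction
\[
1\le\frac{\theta a}{\sqrt2}-\frac{a^2}{2|\eps|}\le\frac{\theta^2|\eps|}4<1.
\]

\textbf{Case 2:} $1/2\le d<1$.

Here $0<\eps\le1/2$. Taking absolute values in \eqref{E1} and using $\cos\phi\ge0$, we get $a^4+d^2b^4\le\eps^2a^2$. Hence $a\le\eps$ and $b^2\le\eps^2/(2d)$. Dividing \eqref{E3} by $k$, we arrive at the contradiction
\[
1\le\frac\eps2+\frac\eps{4d}+\frac\eps{\sqrt2}\le\frac14+\frac14+\frac1{2\sqrt2}<1.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{local}}]
Let $X$ be the space of pairs $(\psi_1,\psi_2)\in C(\Om)^2$ with $\int_\Omega(\psi_1+\psi_2)\,dx=0$. Near the equilibrium, \eqref{SIS} is a semilinear equation for $(S-S^*,I-I^*)\in X$ with a smooth nonlinearity. Its linear part is a bounded perturbation of $(d_S\Delta,d_I\Delta)$, so it is sectorial on $X$ and has compact resolvent. By Lemma \ref{spectrum} it has no eigenvalue with nonnegative real part, and hence its spectral bound is negative. Local exponential stability follows from the principle of linearised stability \cite[Section 9.1]{Lu}.
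\end{proof}

\begin{remark}
The proof of Lemma \ref{spectrum} also applies to the patch model. One only has to replace $\int_\Omega\rho^2\nabla p\cdot\nabla\bar q\,dx$ by $\frac12\sum_{i,j}L_{ij}\rho_i\rho_j(p_i-p_j)(\bar q_i-\bar q_j)$, and the other gradient terms likewise. So Theorem \ref{local} holds on every network as in \eqref{L}.
\end{remark}

\subsection{The equation for $z$}

We now study the second equation of \eqref{uz}, regarding $u$ as given. For a positive function $\psi$ on $\Om\times\R$, define
\[
[\psi]:=\sup_{x\in\Om,\ t\in\R,\ h>0}\frac{|\ln\psi(x,t)-\ln\psi(x,t-h)|}{\sqrt h}.
\]
Throughout this subsection, $u,z\in C^{2,1}(\Om\times\R)$ are bounded positive functions with $\inf z>0$ and $[u]<\infty$, which satisfy
\begin{equation}\label{zeq}
(z-\eps u)_t=\Delta z\ \mbox{ in }\Omega\times\R,\qquad\partial_\nu z=0\ \mbox{ on }\partial\Omega\times\R,\qquad|\eps|u\le\delta z.
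\end{equation}
Our aim is to bound $[z]$ by a fraction of $[u]$. The bound must not involve $\sup z/\inf z$, on which we have no information independent of $\beta$ and $\gamma$.

We omit the variable $x$, and for $r>0$ we write
\[
w:=z-\eps u,\qquad Z(r,t):=P_rz(t),\qquad W(r,t):=P_rw(t).
\]
By \eqref{zeq} and the positivity of $P_r$,
\begin{equation}\label{WZ}
\tfrac12Z\le W\le\tfrac32Z,\qquad W_t=Z_r.
\end{equation}

\begin{lemma}\label{identity}
For all $r>0$ and $t\in\R$,
\begin{equation}\label{id}
Z_r(r,t)=\eps\int_0^\infty\Delta^2P_{r+h}\big[u(t-h)-u(t)\big]\,dh.
\end{equation}
\end{lemma}

\begin{proof}
Since $w_t=\Delta z$,
\[
\frac{\partial}{\partial h}\big[\Delta P_{r+h}w(t-h)\big]=\Delta^2P_{r+h}(w-z)(t-h)=-\eps\Delta^2P_{r+h}u(t-h).
\]
By \eqref{K} we may integrate over $0<h<\infty$, and the boundary term at infinity vanishes. Thus
\[
\Delta P_rw(t)=\eps\int_0^\infty\Delta^2P_{r+h}u(t-h)\,dh.
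\]
In the same way, $\Delta P_ru(t)=-\int_0^\infty\Delta^2P_{r+h}u(t)\,dh$. Since $Z_r=\Delta P_rw+\eps\Delta P_ru$, this proves \eqref{id}.
\end{proof}

The next lemma shows that the averages $Z(r,t)$ change slowly with the scale $r$, and it gives a pointwise bound for $Z_r$ relative to $Z$.

\begin{lemma}\label{doubling}
For all $x\in\Om$, $r>0$ and $t\in\R$,
\begin{equation}\label{Zr}
|Z_r(r,t)|\le\frac1{10}\,[u]\,r^{-1/2}Z(r,t).
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
\Gamma(r):=\sup_{x\in\Om,\ t\in\R}\frac{r|Z_r(r,t)|}{Z(r,t)}.
\]
The operators $P_r$ and $\Delta P_r$ are continuous in norm for $r>0$, and $\inf z\le Z\le\sup z$. Hence $\Gamma$ is continuous on $(0,\infty)$. As $\|\Delta P_r\|$ decays exponentially, $\Gamma(r)\to0$ as $r\to\infty$. We proceed in three steps.

\textbf{Step 1}: We show that if $\Gamma\le1/4$ on $[r,\infty)$, then
\begin{equation}\label{step1}
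|Z_r(r,t)|\le24\Lambda^2\delta\,Z(r,t)\,r^{-1/4}\int_0^\infty\frac{\min\{1,[u]\sqrt h\}}{(r+h)^{7/4}}\,dh.
\end{equation}

Fix $h>0$ and let $s:=2(r+h)$. Integrating the bound on $\Gamma$ from $r$ to $s$ gives
\[
Z(s,t)\le(s/r)^{1/4}Z(r,t).
\]
By \eqref{WZ}, at the scale $s$ and at every time we have $|W_t|\le Z/(4s)\le W/(2s)$. Since $h\le s/2$, it follows that
\[
Z(s,t-h)\le2W(s,t-h)\le2e^{1/4}W(s,t)\le3e^{1/4}Z(s,t)\le4Z(s,t).
\]
As $5\cdot2^{1/4}<6$, we obtain
\begin{equation}\label{growth}
Z(s,t-h)+Z(s,t)\le6\Big(\frac{r+h}r\Big)^{1/4}Z(r,t).
\end{equation}

For positive numbers $A$ and $B$ we have $|A-B|\le(A+B)\min\{1,|\ln A-\ln B|\}$. Together with $|\eps|u\le\delta z$, this gives
\[
|\eps|\,|u(t-h)-u(t)|\le\delta\min\{1,[u]\sqrt h\}\,\big(z(t-h)+z(t)\big).
\]
Therefore, by \eqref{K},
\[
\big|\eps\Delta^2P_{r+h}[u(t-h)-u(t)]\big|\le\frac{4\Lambda^2\delta}{(r+h)^2}\min\{1,[u]\sqrt h\}\,\big(Z(s,t-h)+Z(s,t)\big).
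\]
Substituting this and \eqref{growth} into \eqref{id}, we obtain \eqref{step1}.

\textbf{Step 2}: We show that $\Gamma(r)<1/4$ for all $r>0$.

Otherwise there is a largest $r$ with $\Gamma(r)=1/4$, and $\Gamma\le1/4$ on $[r,\infty)$. We apply \eqref{step1} and bound the minimum by $1$. Since $\int_0^\infty(r+h)^{-7/4}dh=\frac43r^{-3/4}$, we get $\Gamma(r)\le32\Lambda^2\delta<1/4$, a contradiction.

\textbf{Step 3}: Completion of the proof.

By Step 2, \eqref{step1} holds for every $r>0$. This time we bound the minimum by $[u]\sqrt{r+h}$. Since $\int_0^\infty(r+h)^{-5/4}dh=4r^{-1/4}$, we get
\[
|Z_r(r,t)|\le96\Lambda^2\delta\,[u]\,r^{-1/2}Z(r,t),
\]
and \eqref{Zr} follows from \eqref{delta}.
\end{proof}

\begin{lemma}\label{contraction}
Under the assumptions of this subsection, $[z]\le\frac34[u]$.
\end{lemma}

\begin{proof}
If $\eps=0$, then $Z_r\equiv0$ by \eqref{id}, so $Z=W$ is independent of $t$ by \eqref{WZ}, and $[z]=0$. Let $\eps\ne0$. Fix $x\in\Om$, $t\in\R$ and $h>0$, and put $E:=[u]\sqrt h$.

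We have $Z(r,\tau)\to z(\tau)$ as $r\to0$. Integrating \eqref{Zr} over $0<r<h$ therefore gives
\begin{equation}\label{c1}
|\ln Z(h,\tau)-\ln z(\tau)|\le E/5\qquad\mbox{for every }\tau\in\R.
\end{equation}
By \eqref{WZ} and \eqref{Zr}, $|\partial_t\ln W(h,\cdot)|\le\frac15[u]h^{-1/2}$. Hence
\begin{equation}\label{c2}
|\ln W(h,t)-\ln W(h,t-h)|\le E/5.
\end{equation}
Let $U(\tau):=P_hu(\tau)$. Since $e^{-E}u(t)\le u(t-h)\le e^Eu(t)$ on $\Om$, and $P_h$ preserves order,
\begin{equation}\label{c3}
|\ln U(t)-\ln U(t-h)|\le E.
\end{equation}

Now $\ln Z(h,\tau)=G(\ln W(h,\tau),\ln U(\tau))$, where $G(A,B):=\ln(e^A+\eps e^B)$. By \eqref{zeq}, the point $(\ln W(h,\tau),\ln U(\tau))$ belongs to
\[
\big\{(A,B):\ |\eps|e^B\le\delta(e^A+\eps e^B)\big\}=\Big\{(A,B):\ B-A\le\ln\frac\delta{|\eps|-\delta\eps}\Big\}.
\]
This is a half-plane, on which $|G_B|\le\delta$ and $|G_A|=|1-G_B|\le3/2$. So \eqref{c2} and \eqref{c3} imply
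\[
|\ln Z(h,t)-\ln Z(h,t-h)|\le\Big(\frac3{10}+\delta\Big)E.
\]
Combining this with \eqref{c1} for $\tau=t$ and $\tau=t-h$, we obtain
\[
|\ln z(t)-\ln z(t-h)|\le\Big(\frac7{10}+\delta\Big)E\le\frac34[u]\sqrt h.\qedhere
\]
\end{proof}

\section{Global stability and the convergence criterion}

We now compose the two maps $z\mapsto u$ and $u\mapsto z$.

\begin{lemma}\label{liouville}
Let $(u,z)\in C^{2,1}(\Om\times\R)^2$ solve \eqref{uz} for all $t\in\R$. Suppose that $z$, $u_t$ and $z_t$ are bounded, and that
\[
\inf u>0,\qquad u\le z,\qquad|\eps|u\le\delta z.
\]
Then $(u,z)$ is independent of $t$.
\end{lemma}

\begin{proof}
The functions $\ln u$ and $\ln z$ are bounded and uniformly Lipschitz in $t$. Hence $[u]$ and $[z]$ are finite.

Fix $h>0$ and let $L:=e^{[z]\sqrt h}$. Since $f$ does not depend on $t$, the translate $(u,z)(x,t-h)$ also solves \eqref{uz}. Moreover,
\[
z(x,t-h)\le Lz(x,t),\qquad z(x,t)\le Lz(x,t-h).
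\]
By Lemma \ref{comparison}, the same two inequalities hold for $u$. As $h$ is arbitrary, $[u]\le[z]$. On the other hand, Lemma \ref{contraction} gives $[z]\le\frac34[u]$. Therefore $[u]=[z]=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{criterion}}]
Let $(u,z)$ be the solution of \eqref{uz} corresponding to $(S,I)$. The quotient in \eqref{crit} equals $|\eps|u/z$, after the change of time scale.

Let $t_j\to\infty$. By Lemma \ref{bounds}, a subsequence of $(u,z)(x,t+t_j)$ converges in $C^{2,1}_{\rm loc}(\Om\times\R)^2$ to a solution $(\tilde u,\tilde z)$ of \eqref{uz} defined for all $t\in\R$. By Lemma \ref{bounds} and \eqref{crit}, this limit satisfies the assumptions of Lemma \ref{liouville}, so it is a steady state. It also satisfies $\int_\Omega(\tilde z-\eps\tilde u)\,dx=d_SM$, and hence equals $\kappa(\rho,1)$ by Lemma \ref{EE}. Since the sequence $t_j$ is arbitrary, $(u,z)(\cdot,t)\to\kappa(\rho,1)$ uniformly on $\Om$. This means that $(S,I)\to(S^*,I^*)$.
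\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{global}}]
By Lemma \ref{kernel} and \eqref{delta}, $\delta$ depends only on $\Omega$, and only on $n$ if $\Omega$ is convex. If $|\eps|\le\delta$, then \eqref{crit} holds for every solution, because $u\le z$. So every solution converges to $(S^*,I^*)$ by Theorem \ref{criterion}. Since $\delta<1/2$, Theorem \ref{local} applies as well. It shows that the equilibrium is stable and that the convergence is exponential.
\end{proof}

\section{Proof of Theorem \ref{nonlocal}}

When the dispersal operator is bounded, the map $u\mapsto z$ is bounded in the supremum norm $\|\cdot\|$, and time translates are not needed. We write the proof for the nonlocal operator. For patches, integrals are replaced by sums.

The operator $\mathcal L$ on $C(\Om)$ is a compact perturbation of multiplication by $-\int_\Omega J(x-y)\,dy$, which is negative on $\Om$. So outside a compact subset of $(-\infty,0)$, its spectrum consists of isolated eigenvalues. From the symmetry of $\mathcal L$ and the identity
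\[
\int_\Omega\bar\psi\,\mathcal L\psi\,dx=-\frac12\int_\Omega\int_\Omega J(x-y)|\psi(x)-\psi(y)|^2dy\,dx,
\]
we see that these eigenvalues are nonpositive, and that $0$ is algebraically simple with constant eigenfunctions. Hence $e^{t\mathcal L}$ converges exponentially in norm to the averaging operator, and
\[
B:=\int_0^\infty\|\mathcal Le^{h\mathcal L}\|\,dh<\infty.
\]
We take $\delta_{\mathcal L}:=1/(4(1+B))$ and assume $|\eps|\le\delta_{\mathcal L}$.

The reaction terms are Lipschitz on the closed quadrant, so the solution exists for all $t>0$ and is nonnegative. Since $I_t\ge d_I\mathcal LI-\|\gamma\|I$, we have $I>0$ on $\Om$ for $t>0$. After a shift of time we may assume $I_0>0$. The change of unknowns in Section 2 gives \eqref{uz} with $\mathcal L$ in place of $\Delta$. At the steady state $z$ is constant, so by homogeneity we may assume that the steady state is $(\rho,1)$ with $0<\rho<1$.

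\textbf{Step 1}: We estimate $z$ in terms of $u$.

The function $\omega:=(z-1)-\eps(u-\rho)$ has mean zero and satisfies $\omega_t=\mathcal L\omega+\eps\mathcal L(u-\rho)$. Therefore
\begin{equation}\label{duh}
z(t)-1=\eps(u(t)-\rho)+e^{t\mathcal L}\omega(0)+\eps\int_0^t\mathcal Le^{(t-s)\mathcal L}(u(s)-\rho)\,ds.
\end{equation}
We have $|u-\rho|\le\max\{z,1\}\le1+|z-1|$ and $|\eps|(1+B)\le1/4$. So for every $T>0$,
\[
\sup_{t\le T}\|z(t)-1\|\le\|\omega(0)\|+\frac14\Big(1+\sup_{t\le T}\|z(t)-1\|\Big),
\]
and $z$ is bounded. Let $\ell:=\limsup_{t\to\infty}\|z(t)-1\|$. Since $e^{t\mathcal L}\omega(0)\to0$, \eqref{duh} gives
\begin{equation}\label{ell}
\ell\le\frac14\limsup_{t\to\infty}\|u(t)-\rho\|\le\frac14(1+\ell).
\end{equation}
In particular $\ell\le1/3$.

\textbf{Step 2}: We estimate $u$ in terms of $z$.

By the mean value theorem, $v:=u/\rho$ satisfies
\[
d\,v_t=\frac1{\rho(x)}\int_\Omega J(x-y)\rho(y)[v(y,t)-v(x,t)]\,dy+c(x,t)\,v(z-v).
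\]
Here $c\ge c_0$ for some constant $c_0>0$, by \eqref{f} and the boundedness of $z$. Fix $\ell'\in(\ell,1)$, so that $|z-1|\le\ell'$ for all large $t$. The functions $\overline v(t):=\max v(\cdot,t)$ and $\underline v(t):=\min v(\cdot,t)$ are positive and locally Lipschitz. Evaluating the equation at points where the extrema are attained, we find that for almost all large $t$,
\begin{align*}
d\,\overline v'&\le-c_0\overline v\,(\overline v-1-\ell')\quad\mbox{whenever }\overline v>1+\ell',\\
d\,\underline v'&\ge c_0\underline v\,(1-\ell'-\underline v)\quad\ \ \,\mbox{whenever }\underline v<1-\ell'.
\end{align*}
Hence $\limsup_{t\to\infty}\|v(t)-1\|\le\ell'$. Letting $\ell'\to\ell$ and using $\rho<1$, we get
\[
\limsup_{t\to\infty}\|u(t)-\rho\|\le\ell.
\]
Now \eqref{ell} gives $\ell\le\ell/4$. Thus $\ell=0$, and $(u,z)\to(\rho,1)$ uniformly. \qed

\section{Proof of Lemma \ref{bounds}}

Bounds of this kind are known (see \cite{ABLN,PZ}); we include a short proof for completeness. Extended by zero at the origin, $SI/(S+I)$ is Lipschitz on the closed quadrant and lies between $0$ and $\min\{S,I\}$. So \eqref{SIS} has a unique global nonnegative solution. With $K:=\|\beta\|_\infty+\|\gamma\|_\infty$, it satisfies
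\begin{equation}\label{ineq}
-KI\le I_t-d_I\Delta I\le KI,\qquad-KS\le S_t-d_S\Delta S\le KI.
\end{equation}
In particular $I>0$ on $\Om$ for $t>0$.

\textbf{Step 1}: Upper bounds.

By \eqref{ineq}, $I\le e^K\|I_0\|_\infty$ for $t\le1$. For $t\ge1$,
\[
I(t)\le e^KP_{d_I}I(t-1)\le e^KM\max H_{d_I}.
\]
So $I$ is bounded, and for $t\ge1$,
\[
S(t)\le P_{d_S}S(t-1)+K\sup I\le M\max H_{d_S}+K\sup I.
\]

\textbf{Step 2}: Lower bounds.

For $t\ge1$, \eqref{ineq} gives
\[
S(t)+I(t)\ge e^{-K}\big[P_{d_S}S(t-1)+P_{d_I}I(t-1)\big]\ge e^{-K}M\min\{\min H_{d_S},\min H_{d_I}\}>0.
\]
Hence there is $C_1>0$ such that for $t\ge1$,
\[
I_t=d_I\Delta I+(\beta-\gamma)I-\frac{\beta I^2}{S+I}\ge d_I\Delta I+(\beta-\gamma)I-C_1I^2.
\]
Choose $\eta>0$ with $\eta\le\sigma/C_1$ and $\eta\le\min I(\cdot,1)$. By \eqref{phi}, $\eta\varphi$ is a lower solution of the corresponding logistic equation. Therefore $I\ge\eta\varphi$ for $t\ge1$.

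\textbf{Step 3}: Regularity.

For $t\ge1$ the solution is bounded and $S+I$ is bounded away from zero. The parabolic $L^p$ and Schauder estimates on time intervals of fixed length now give the stated bound in $C^{2+\alpha,1+\alpha/2}(\Om\times[T,T+1])$, uniformly for $T\ge2$. \qed

\end{document}
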